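\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
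\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pc}[1]{{#1}^{\wedge}_{p}}

\title{Homotopical groups are algebraic in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the classifying space of every $p$-local compact group is the $p$-complete \'etale homotopy type of an algebraic linking system over $\overline{\F}_p$. This is a category with finitely many objects whose endomorphism monoids are smooth projective algebraic groups. The result applies to all exotic $p$-compact groups. A connected $p$-compact group comes from a single smooth proper algebraic group over $\overline{\F}_p$ if and only if the order of its Weyl group is prime to $p$. The main ingredient is that every $p$-adic lattice with an action of a finite group is the \'etale Tate module of an abelian variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
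\tableofcontents

\section{Introduction}

The Weyl group of a compact Lie group acts on a lattice over $\Z$. After $p$-completion only a lattice over $\Z_p$ remains, and this has more symmetries. Sullivan \cite{Sul} used them to deloop the $p$-complete sphere $S^{2d-1}$ for $d \mid p-1$, and Clark and Ewing \cite{CE} extended his construction to all $p$-adic reflection groups of order prime to $p$. These are the first exotic examples of the $p$-compact groups of Dwyer and Wilkerson \cite{DW}. By the classification \cite{AGMV,AG}, a simple $p$-compact group is exotic precisely when its Weyl group is not defined over $\Q$.

Broto, Levi, and Oliver \cite{BLO} placed $p$-compact groups, compact Lie groups, and saturated fusion systems in the common framework of $p$-local compact groups $\cG = (S,\cF,\cL)$. Theorems about these objects are often proved by finding a piece of geometry inside them. For instance, Barthel, Castellana, Heard, and Valenzuela \cite{BCHV} stratify the category of $C^*(B\cG,\F_p)$-modules when the Sylow subgroup $S$ is \emph{geometric}, that is, approximates a compact Lie group. This geometry cannot be extended from $S$ to an exotic $p$-compact group, since the Weyl group does not act on an honest torus.

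We show that the obstruction disappears in characteristic $p$. There an abelian variety of $p$-rank $r$ has the $p$-complete \'etale homotopy type of a torus of rank $r$, and its automorphisms can have irrational traces. Put $k = \overline{\F}_p$. By a \emph{projective category} we mean a category with finitely many objects which is enriched in smooth projective $k$-schemes.

\begin{thm*}[Theorem \ref{thm:main}]
For every $p$-local compact group $\cG = (S,\cF,\cL)$ there is a projective category $\bL$, all of whose endomorphisms are invertible, and an equivalence of commutative $\F_p$-algebra spectra
\[
C^*(B\bL,\F_p) \simeq C^*(B\cG,\F_p),
\]
with \'etale cochains on the left. The equivalence is induced by the inclusion into $\bL$ of a Zariski dense subcategory, which is a full subcategory of $\cL$ with the same homotopy type as $\cL$.
\end{thm*}

\subsection*{Summary of results and methods}

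The first step is to realize the maximal torus together with its Weyl group action.

\begin{thm*}[Theorem \ref{thm:torus}]
If a finite group $W$ acts on $T \cong (\Z/p^\infty)^r$, then there is an abelian variety $A$ over $k$ with a $W$-action such that the $p$-primary torsion of $A(k)$ is equivariantly isomorphic to $T$.
\end{thm*}

It is easy to obtain $T$ as a summand. The difficulty is to remove the Galois conjugate summands without changing the multiplicity of $T$. We do this with a CM field that has only two $p$-adic places of degree one, and over which the Schur indices of $W$ are the $p$-adic ones. We then enlarge each morphism set of the linking system along $T \to A$. The ``bullet'' subgroups of \cite{BLO} make this possible functorially.

It remains to decide when the category can be replaced by a group.

\begin{thm*}[Theorem \ref{thm:virtual}, Theorem \ref{thm:groups}]
Every extension of a finite group by a discrete $p$-torus, and in particular every discrete $p$-toral group, is modeled by a smooth proper algebraic group over $k$. A connected $p$-compact group is modeled by such a group if and only if $p$ does not divide the order of its Weyl group.
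\end{thm*}

For example, for $p \equiv 1 \bmod 4$, Sullivan's loop structure on $S^7$ is modeled by $E \rtimes \mu_4$, where $E$ is the elliptic curve $y^2 = x^3+x$.

Several ingredients have precedents. Isolating a small summand of a $p$-divisible group by a split place of a CM field is the basic device of topological automorphic forms \cite{BeL}. Abelian varieties with prescribed slopes were constructed from Weil numbers in \cite{LO}. Lemma \ref{lem:abelian} is an analogue at the defining prime of the approximation by torsion points in \cite{FM}. The closest description of a general $\cG$ by groups that we know of is the normalizer decomposition of \cite{BCGLS}, whose terms are infinite discrete groups.

These are realization theorems, and they fall short of a geometric theory of homotopical groups. They give no new case of stratification. The linking system is an input, so they do not construct the modular exotic groups. We also leave open whether $B\bL$ can be replaced by an algebraic stack of finite type.

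\subsection*{Outline of the document}

Section \ref{sec:recollections} states the results we use on linking systems and abelian varieties. Section \ref{sec:tori} realizes discrete $p$-tori with finite group actions. Section \ref{sec:algebraization} gives the passage from discrete to projective categories and shows that it preserves cochains. The main theorems are deduced in Section \ref{sec:models}.

\subsection*{Conventions}

We work in the $\infty$-category of \'etale sheaves of spaces on $k$-schemes of finite type, and regard spaces as constant sheaves. For a sheaf $\cX$, we write $C^*(\cX,\F_p)$ for its commutative algebra of cochains. This functor takes colimits to limits. It computes \'etale cohomology on schemes and singular cohomology on spaces. A \emph{mod $p$ equivalence} is a map which it inverts.

For an algebraic group or a projective category $\cC$, we write $B\cC$ for the colimit of its nerve. We say that $\cC$ \emph{models} a group or homotopical group $\cG$ if $C^*(B\cC,\F_p) \simeq C^*(B\cG,\F_p)$ as commutative $\F_p$-algebra spectra. A \emph{discrete $p$-torus} is a group isomorphic to $(\Z/p^\infty)^r$, and $P_0$ denotes the maximal discrete $p$-torus in a discrete $p$-toral group $P$.

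\section{Recollections on linking systems and abelian varieties}\label{sec:recollections}

\subsection{Linking systems}

Let $\cG = (S,\cF,\cL)$ be a $p$-local compact group, so that $B\cG = \pc{|\cL|}$. Put $T = S_0$ and $W = \Aut_{\cF}(T)$. The objects of $\cL$ are the $\cF$-centric subgroups $P \le S$, and each $P$ is identified with a subgroup of $\Aut_{\cL}(P)$. There is a functor $\cL \to \cF$, which we write as $f \mapsto f_*$. By \cite[Def.~4.1]{BLO}, the center $Z(P)$ acts freely on $\cL(P,Q)$ with orbit set $\Hom_{\cF}(P,Q)$, and
\[
f \circ g = f_*(g) \circ f \qquad \text{for } f \in \cL(P,Q),\ g \in P.
\]
If $p^m$ is the exponent of $S/T$, let $P^{[m]} \le T$ be generated by the $p^m$-th powers of elements of $P$. Following \cite[Def.~3.1]{BLO}, set
\[
P^\bullet = P \cdot (T^H)_0, \qquad H = C_W(P^{[m]}).
\]
Since $P_0 \le P^{[m]} \le T^H$, we have $(P^\bullet)_0 = (T^H)_0$. The next result collects \cite[Lem.~2.4, Lem.~2.5, Lem.~3.2, Prop.~4.5]{BLO}.

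\begin{thm}[Broto--Levi--Oliver]\label{thm:blo}
With notation as above:
\begin{enumerate}
\item For $P \le T$, each $\cF$-morphism $P \to T$ is the restriction of an element of $W$.
\item The sets $\Rep_{\cF}(P,Q) = Q \backslash \Hom_{\cF}(P,Q)$ are finite. In particular, $W$ is finite.
\item The subgroups of the form $P^\bullet$ lie in finitely many $S$-conjugacy classes.
\item The full subcategory $\cL^\bullet \subseteq \cL$ on the centric subgroups of this form satisfies $|\cL^\bullet| \simeq |\cL|$.
\end{enumerate}
\end{thm}

\subsection{Abelian varieties}

For an abelian variety $A$ over $k$, the group $A(k)$ is torsion. Its $p$-primary part $T(A)$ is a discrete $p$-torus, whose rank is the $p$-rank of $A$. Let $L(A) = \Hom(\Z/p^\infty,T(A))$ be the \'etale Tate module and put $V(A) = L(A)[1/p]$, so that $T(A) = V(A)/L(A)$. The functor $V$ inverts isogenies. We use the following form of the classification over finite fields \cite{Tate}.

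\begin{thm}[Honda--Tate]\label{thm:ht}
Let $q$ be a power of $p$, and let $\pi$ be an algebraic integer all of whose complex conjugates have absolute value $\sqrt{q}$. Suppose that $K = \Q(\pi)$ has no real place. Then $\pi$ is the Frobenius endomorphism of a simple abelian variety $B$ over $\F_q$. The algebra $D = \End(B) \otimes \Q$ is a central division algebra over $K$. It is split away from $p$, and its invariant at $v \mid p$ is
\[
\frac{v(\pi)}{v(q)}\,[K_v:\Q_p] \in \Q/\Z.
\]
Moreover, $2\dim B = [D:K]^{1/2}[K:\Q]$.
\end{thm}

The $p$-rank of $B$ is the number of roots in $\overline{\Q}_p$ of the characteristic polynomial of Frobenius which are units.

\section{Discrete $p$-tori and abelian varieties}\label{sec:tori}

Throughout this section $W$ is a finite group.

\subsection{A field of definition}

\begin{lem}\label{lem:field}
There is a CM field $K$ with a $p$-adic place $\fP$ such that:
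\begin{enumerate}
\item $p$ is unramified in $K$, and complex conjugation fixes no $p$-adic place;
\item $K_{\fP} = \Q_p$, and all $p$-adic places other than $\fP$ and $\overline{\fP}$ have degree at least two;
\item every finite-dimensional $\Q_p[W]$-module has the form $M \otimes_K K_{\fP}$ for a $K[W]$-module $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a multiple $n$ of $|W|$ such that $\Q(\zeta_n)$ contains an imaginary quadratic field in which $p$ splits. Embed $\Q(\zeta_n)$ in $\overline{\Q}_p$ and put $F = \Q(\zeta_n) \cap \Q_p$. This is an abelian CM field in which $p$ splits completely. Let $\fp$ be the place defined by $F \subset \Q_p$, and let $\fp^+$ be its restriction to the maximal real subfield $F^+$.

Write $F[W] = \prod_i B_i$ as a product of simple algebras with centers $Z_i$. The extensions $\Q(\zeta_n)/F$ and $\Q_p(\zeta_n)/\Q_p$ have the same Galois group, and hence the same orbits on the irreducible characters of $W$. So each $B_i \otimes_F F_{\fp}$ is simple. Let $m_i$ be its index.

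The anti-automorphism $(\sum a_w w)^* = \sum \overline{a}_w w^{-1}$ satisfies $ee^* \neq 0$ for $e \neq 0$. It therefore fixes each primitive central idempotent and preserves each $B_i$. It follows that $B_i \otimes_F F_{\overline{\fp}}$ is also simple of index $m_i$.

Let $\Sigma$ be a finite set of at least two finite places of $F^+$. We require it to contain the $p$-adic places, and each place lying below a place where some $B_i$ is not split. Put $N = n\varphi(n) \ge 3$. By weak approximation and Krasner's lemma, there is a totally real \'etale $F^+$-algebra $K^+$ of degree $N$ with the following completions:
\begin{itemize}
\item at $\fp^+$, the product of $\Q_p$ and its unramified extension of degree $N-1$;
\item at every other $v \in \Sigma$, the unramified extension of $F_v^+$ of degree $N$.
\end{itemize}
The second condition makes $K^+$ a field, so $K = FK^+$ is a CM field. Let $\fP$ be its place of degree one above $\fp$. Then (1) and (2) hold by construction.

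The algebra $Z_i \otimes_F K$ embeds in the field $Z_i \otimes_F \Q_p$, so $B_i \otimes_F K$ is simple. We compute its local indices. The index above $\fP$ is $m_i$, and the other indices above $\fp$ and $\overline{\fp}$ divide $m_i$. Above any other $v \in \Sigma$, the completion of $Z_i$ has been extended by a degree divisible by $N/\varphi(n)$, and hence by $|W|$. The degree of $B_i$ is that of an irreducible character and divides $|W|$, so the algebra splits there. It is split at the remaining places as well, since the infinite ones are complex.

The index of a central simple algebra over a number field is the least common multiple of its local indices \cite[Sec.~32]{Rei}. Thus $B_i \otimes_F K$ has index $m_i$. Comparing dimensions, its simple module remains simple over $K_{\fP}$. This proves (3).
\end{proof}

\subsection{An abelian variety of $p$-rank one}

\begin{lem}\label{lem:rankone}
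Let $(K,\fP)$ satisfy (1) and (2) of Lemma \ref{lem:field}. There is a simple abelian variety $B$ over $k$ with $\End(B) \otimes \Q = K$ and $V(B) \cong K_{\fP}$ as $K$-modules.
\end{lem}

\begin{proof}
Choose a set $\Phi \ni \fP$ containing one place from each conjugate pair of $p$-adic places. Set $s_{\fP} = 0$, and $s_v = 1/[K_v:\Q_p]$ for the other $v \in \Phi$. Set $s_{\overline{v}} = 1-s_v$. By (2), we have $s_v > 0$ for every $p$-adic place $v \neq \fP$. Moreover, $s_v[K_v:\Q_p]$ is always an integer.

Let $h$ be the class number of $K$, and let $\alpha_v$ generate the $h$-th power of the prime ideal of $v$. Choose an even integer $m > 0$ such that all the exponents below are integers, and put
\[
\pi = p^{m/2} \prod_{v \in \Phi} (\alpha_v/\overline{\alpha}_v)^{(s_v-1/2)m/h}, \qquad q = p^m.
\]
Then $\pi\overline{\pi} = q$. The element $\pi$ is a unit away from $p$, and $v(\pi) = s_v m$ for all $v \mid p$. So $\pi$ is an algebraic integer, and since $K$ is a CM field, all its conjugates have absolute value $\sqrt{q}$.

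For $j \ge 1$, the only $p$-adic place at which $\pi^j$ is a unit is $\fP$. Hence $\fP$ is the only extension to $K$ of its restriction to $\Q(\pi^j)$. Since $\fP$ has degree one, $\Q(\pi^j) = K$.

Let $B$ be given by Theorem \ref{thm:ht}. All local invariants vanish, so $2\dim B = [K:\Q]$. Over each $\F_{q^j}$, the characteristic polynomial of Frobenius is then the minimal polynomial of $\pi^j$. Consequently, $B$ stays simple over $k$, with endomorphism algebra $K$. Its $p$-rank is $[K_{\fP}:\Q_p] = 1$, so $K$ acts on $V(B)$ through an embedding $K \to \Q_p$. Frobenius is bijective on $B(k)$, so this embedding sends $\pi$ to a unit. It is therefore the one given by $\fP$.
\end{proof}

\subsection{Realization}

\begin{thm}\label{thm:torus}
Let $W$ act on a discrete $p$-torus $T$. There is an abelian variety $A$ over $k$ with a $W$-action and an equivariant isomorphism $T(A) \cong T$. It can be chosen so that $T(A')$ is Zariski dense in $A'$ for every abelian subvariety $A' \subseteq A$.
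\end{thm}

\begin{proof}
Write $T = V/L$, where $L$ is a $\Z_p[W]$-lattice of rank $r$ and $V = L[1/p]$. By Lemma \ref{lem:field}, the representation $V$ comes from a homomorphism $\rho\colon W \to \GL_r(K)$. With $B$ as in Lemma \ref{lem:rankone}, this is an action up to isogeny on $B^r$, and $V(B^r) \cong V$.

Choose $c > 0$ such that each $c\rho(w)$ is an endomorphism of $B^r$, and consider
\[
j = (c\rho(w))_{w \in W} \colon B^r \longrightarrow \prod_{w \in W} B^r.
\]
Let $W$ act on the product by $(gx)_w = x_{wg}$. Then $g \circ j = j \circ \rho(g)$ in the isogeny category. So the image $A_1$ of $j$ carries an honest $W$-action, and $V(A_1) \cong V$.

After rescaling we may assume that $L(A_1) \subseteq L$. Then $L/L(A_1)$ is a finite $W$-stable subgroup of $A_1(k)$. The quotient $A$ of $A_1$ by this subgroup satisfies $T(A) = V/L$.

Finally, let $A''$ be the closure of $T(A')$ in an abelian subvariety $A'$. The quotient $A'/A''$ has $p$-rank zero. It is also isogenous to a power of $B$, so it is trivial.
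\end{proof}

\begin{rem}
The characteristic is essential. In any other characteristic, an endomorphism of a semiabelian variety has integral trace on the $p$-adic Tate module; see \cite[Sec.~19]{Mum} for the abelian part. This excludes the Weyl group of every simple exotic $p$-compact group.
\end{rem}

\section{Algebraization of categories}\label{sec:algebraization}

\subsection{The classifying stack of an abelian variety}

\begin{lem}\label{lem:abelian}
For an abelian variety $A$ over $k$, the map $BT(A) \to BA$ is a mod $p$ equivalence.
\end{lem}

\begin{proof}
By the Artin--Schreier sequence, $H^*(A,\F_p) \otimes k$ is the part of $H^*(A,\mathcal{O}) = \Lambda^* H^1(A,\mathcal{O})$ on which Frobenius is bijective. So $H^*(A,\F_p)$ is the exterior algebra on $H^1(A,\F_p)$. The latter group is $\Hom(L(A),\F_p)$ by the Serre--Lang theorem \cite[Sec.~18]{Mum}.

Let $T_n \le T(A)$ be the subgroup of elements killed by $p^n$, and put $A_n = A/T_n$. On Tate modules, $A_n \to A_{n+1}$ is the inclusion $p^{-n}L(A) \subseteq p^{-n-1}L(A)$. It thus induces zero on $H^1$, and hence on cohomology in all positive degrees.

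We have $BA = \colim_{[m] \in \Delta^{\mathrm{op}}} A^m$, and each map $A^m \to BA$ factors through the base point. Therefore $A^m \times_{BA} BT_n \cong A^m \times A_n$, compatibly in $n$. By the K\"unneth formula and the previous paragraph,
\[
C^*(A^m,\F_p) \longrightarrow \lim_n C^*(A^m \times_{BA} BT_n,\F_p)
\]
is an equivalence. Colimits of sheaves commute with base change, so the limit over $m$ gives
\[
C^*(BA,\F_p) \simeq \lim_n C^*(BT_n,\F_p) \simeq C^*(BT(A),\F_p). \qedhere
\]
\end{proof}

\subsection{Toral categories}

\begin{defn}\label{defn:toral}
A \emph{toral category} is a category $\cC$ with finitely many objects, together with a discrete $p$-torus $T_P \le \Aut_{\cC}(P)$ for each object $P$, such that:
\begin{enumerate}
\item $T_Q$ acts freely on $\cC(P,Q)$ with finitely many orbits;
\item for each $f \in \cC(P,Q)$ there is a homomorphism $f_*\colon T_P \to T_Q$ with $f \circ t = f_*(t) \circ f$.
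\end{enumerate}
By (1), the homomorphism $f_*$ is unique, so $P \mapsto T_P$ is a functor. An \emph{algebraic structure} on $\cC$ is a functor $P \mapsto A_P$ to abelian varieties over $k$ such that $T_P$ acts trivially on $A_P$, together with a natural isomorphism $T(A_P) \cong T_P$.
\end{defn}

The orbit sets $\overline{\cC}(P,Q) = T_Q \backslash \cC(P,Q)$ form a finite category $\overline{\cC}$. Given an algebraic structure, we put
\[
\cC^{\alg}(P,Q) = (A_Q \times \cC(P,Q))/\!\sim, \qquad (a+t,f) \sim (a,t \circ f) \quad \text{for } t \in T_Q.
\]
A choice of orbit representatives identifies this with a disjoint union of copies of $A_Q$, indexed by $\overline{\cC}(P,Q)$. Composition is defined by
\[
[b,g] \circ [a,f] = [b+g_*(a),\, g \circ f].
\]
This is well defined by (2) and the triviality of the torus actions, and it is associative by functoriality. On components it has the form $(b,a) \mapsto b+g_*(a)+c$ for a constant $c$, so it is a morphism of schemes. Thus $\cC^{\alg}$ is a projective category, and $f \mapsto [0,f]$ embeds $\cC$ in it.

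\begin{prop}\label{prop:comparison}
The map $|\cC| \to B\cC^{\alg}$ is a mod $p$ equivalence.
\end{prop}

\begin{proof}
For an object $Q$, let $\cC^{\alg}/Q$ be the comma category of the projection $\cC^{\alg} \to \overline{\cC}$. Its objects are the pairs $(P,x)$ with $x \in \overline{\cC}(P,Q)$. Its scheme of morphisms $(P,x) \to (P',x')$ is the union of the components $y$ of $\cC^{\alg}(P,P')$ with $x'y = x$. In degree $m$, its nerve is
\[
\coprod_{P_0,\dots,P_m} \cC^{\alg}(P_0,P_1) \times \dots \times \cC^{\alg}(P_{m-1},P_m) \times \overline{\cC}(P_m,Q).
\]
The homotopy colimit of a corepresentable functor is contractible. Hence
\[
\colim_{Q \in \overline{\cC}} B(\cC^{\alg}/Q) \simeq B\cC^{\alg}, \qquad \text{and likewise} \qquad \colim_{Q \in \overline{\cC}} |\cC/Q| \simeq |\cC|.
\]
It suffices to show that each map $|\cC/Q| \to B(\cC^{\alg}/Q)$ is a mod $p$ equivalence.

The full subcategory of $\cC^{\alg}/Q$ on the object $(Q,\mathrm{id})$ is the group $A_Q$. For each object $(P,x)$ choose a lift $\tilde{x} \in \cC(P,Q)$ of $x$, lifting the identity to the identity. For a morphism $h\colon (P,x) \to (P',x')$, the composite $\tilde{x}' \circ h$ lies in the component $x$. So there is a unique $r(h) \in A_Q$ with
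\[
\tilde{x}' \circ h = r(h) \circ \tilde{x}.
\]
This defines an algebraic functor $r\colon \cC^{\alg}/Q \to A_Q$ which retracts the inclusion $i$. The morphisms $\tilde{x}$ form a natural transformation from the identity to $ir$. So $i$ induces a simplicial homotopy equivalence of nerves, and $BA_Q \simeq B(\cC^{\alg}/Q)$.

The same argument gives $BT_Q \simeq |\cC/Q|$. The map in question is thereby identified with $BT_Q \to BA_Q$, and Lemma \ref{lem:abelian} applies.
\end{proof}

\section{Algebraic models for homotopical groups}\label{sec:models}

\subsection{Algebraic linking systems}

Let $\cG = (S,\cF,\cL)$ be a $p$-local compact group, and let $\cC$ be a skeleton of $\cL^\bullet$. By Theorem \ref{thm:blo}, the category $\cC$ has finitely many objects and $|\cC| \simeq |\cL|$.

\begin{lem}\label{lem:toral}
The subgroups $T_P = P_0$ make $\cC$ a toral category.
\end{lem}

\begin{proof}
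Homomorphisms preserve divisibility, so $f_*(P_0) \le Q_0$ for $f \in \cC(P,Q)$. This gives condition (2) of Definition \ref{defn:toral}.

Suppose that $g \circ f = f$ for some $g \in Q$. Then $g$ centralizes $f_*(P)$. Since $P$ is centric, $g = f_*(z)$ with $z \in Z(P)$. Hence $f \circ z = f$, which forces $z = 1$. So $Q$ acts freely on $\cC(P,Q)$. The orbit set is $\Rep_{\cF}(P,Q)$, which is finite, and $Q_0$ has finite index in $Q$. This gives condition (1).
\end{proof}

\begin{lem}\label{lem:structure}
The toral category $\cC$ has an algebraic structure in which $P_0$ is Zariski dense in $A_P$ for every $P$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:torus} to the action of $W = \Aut_{\cF}(T)$ on $T = S_0$, obtaining an abelian variety $A$. For an object $P$, put
\[
H_P = C_W(P_0), \qquad \nu_P = \sum_{h \in H_P} h \in \End(A), \qquad A_P = \nu_P(A).
\]
The abelian subvariety $A_P$ is fixed pointwise by $H_P$.

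Since $P$ is an object of $\cL^\bullet$, we have $P_0 = (T^H)_0$ for some $H \le W$. Then $H \le H_P$, so $P_0 = (T^{H_P})_0$. Because $A(k)$ is torsion, $T(A_P) = \nu_P(T)$. This is a divisible subgroup of $T^{H_P}$, and it contains $|H_P| \cdot P_0 = P_0$. Thus $T(A_P) = P_0$. Density follows from Theorem \ref{thm:torus}.

Now let $f \in \cC(P,Q)$. By Theorem \ref{thm:blo}(1), the map $f_*\colon P_0 \to Q_0$ is the restriction of some $w \in W$. Since $wP_0 \le Q_0$, we have $w^{-1}H_Q w \le H_P$. So $H_Q$ fixes $wA_P$ pointwise, and
\[
wA_P = |H_Q| \cdot wA_P = \nu_Q(wA_P) \subseteq A_Q.
\]
Define $f_*\colon A_P \to A_Q$ as the restriction of $w$. Two choices of $w$ differ by an element of $H_P$, which acts trivially on $A_P$. So $f_*$ is well defined. This independence also shows that the construction is functorial, and that $P_0 \le \Aut_{\cC}(P)$ acts trivially on $A_P$.
\end{proof}

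\begin{thm}\label{thm:main}
Every $p$-local compact group $\cG$ is modeled by a projective category $\bL$ whose endomorphisms are invertible, and which contains a skeleton of $\cL^\bullet$ as a Zariski dense subcategory.
\end{thm}

\begin{proof}
Put $\bL = \cC^{\alg}$, using Lemmas \ref{lem:toral} and \ref{lem:structure}. The subcategory $\cC$ meets each component of $\bL(P,Q)$ in a coset of $Q_0$, so it is dense. An injective endomorphism of a discrete $p$-toral group is bijective. Hence the endomorphisms in $\cC$ are invertible, and so are those in $\bL$.

The space $|\cL|$ is $p$-good by \cite[Prop.~4.4]{BLO}. Together with Proposition \ref{prop:comparison}, this gives mod $p$ equivalences
\[
B\bL \longleftarrow |\cC| \longrightarrow |\cL| \longrightarrow B\cG. \qedhere
\]
\end{proof}

\begin{ex}
The Weyl groups of the five sporadic modular exotic $p$-compact groups are defined over the following imaginary quadratic fields; see \cite{CE,Gro}.
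\[
\begin{array}{c|ccccc}
W & G_{24} & G_{12} & G_{29} & G_{31} & G_{34} \\ \hline
p & 2 & 3 & 5 & 5 & 7 \\
K & \Q(\sqrt{-7}) & \Q(\sqrt{-2}) & \Q(\sqrt{-1}) & \Q(\sqrt{-1}) & \Q(\sqrt{-3})
\end{array}
\]
In each case $p$ splits in $K$, so Lemma \ref{lem:rankone} applies to $K$ itself and yields an ordinary elliptic curve $E$. We may then take $A$ isogenous to $E^r$, where $r$ is the rank. In particular, the maximal torus of the $2$-compact group $DI(4)$ is modeled by an ordinary abelian threefold.
\end{ex}

\subsection{Proper algebraic groups}

\begin{thm}\label{thm:virtual}
Let $\Gamma$ be a group containing a discrete $p$-torus $T$ as a normal subgroup of finite index. Then $\Gamma$ embeds as a Zariski dense subgroup of a smooth projective algebraic group $G$ over $k$, and $B\Gamma \to BG$ is a mod $p$ equivalence.
\end{thm}

\begin{proof}
The pair $(\Gamma,T)$ is a toral category with one object. Theorem \ref{thm:torus}, applied to the action of $\Gamma/T$, provides an algebraic structure. Take $G = \Gamma^{\alg}$ and apply Proposition \ref{prop:comparison}.
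\end{proof}

Thus every discrete $p$-toral group satisfies the characteristic $p$ analogue of the geometricity hypothesis of \cite{BCHV}.

\begin{thm}\label{thm:groups}
A connected $p$-compact group $X$ with Weyl group $W_X$ is modeled by a smooth proper algebraic group over $k$ if and only if $p \nmid |W_X|$.
\end{thm}

\begin{proof}
If $p \nmid |W_X|$, then $BX \simeq \pc{B(T \rtimes W_X)}$, where $T$ is a discrete approximation to the maximal torus; see \cite{DMW,AGMV}. So Theorem \ref{thm:virtual} applies.

Conversely, suppose that $G$ models $X$. Its identity component is an abelian variety $A$; let $\Pi = G/A$. Let $\Gamma$ be the quotient of $G(k)$ by the prime-to-$p$ torsion of $A(k)$, so that $\Gamma$ is an extension of $\Pi$ by $T(A)$. The maps
\[
B\Gamma \longleftarrow B(G(k)) \longrightarrow BG
\]
lie over $B\Pi$. By Lemma \ref{lem:abelian} they are mod $p$ equivalences on fibers, and hence mod $p$ equivalences.

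In particular $H_1(\Gamma,\F_p) = 0$, so $B\Gamma$ is $p$-good with simply connected completion \cite[VII.3.2]{BK}. Simply connected $p$-complete spaces with degreewise finite mod $p$ cohomology are determined by their commutative algebras of cochains \cite{Man}. Therefore $BX \simeq \pc{B\Gamma}$.

We claim that $p \nmid |\Pi|$. Otherwise there is a homomorphism $\Z/p^n \to \Gamma$ whose composite $\gamma$ to $\Pi$ is nontrivial. Since $X$ is connected, the resulting map $B\Z/p^n \to BX$ extends over $B\Z/p^m$ for every $m \ge n$ \cite[Sec.~5]{DW}. Compose this extension with $BX \to \pc{B\Pi}$. For a finite $p$-group $P$, the set $[BP,\pc{B\Pi}]$ consists of the conjugacy classes of homomorphisms $P \to \Pi$ \cite{BrL}. So $\gamma$ extends to $\Z/p^m$ for every $m$. As $\Pi$ is finite, this forces $\gamma$ to be trivial, a contradiction.

It follows that $H^*(BX,\Z_p) \otimes \Q \cong \Q_p[V(A)]^{\Pi}$. By \cite[Thm.~9.7]{DW}, this graded ring is also the ring of invariants of a faithful representation of $W_X$. By Molien's formula, the Hilbert series of a ring of invariants determines the order of the group acting faithfully. So $|W_X|$ is the order of the image of $\Pi$ in $\GL(V(A))$, which is prime to $p$.
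\end{proof}

\begin{ex}
Let $p \equiv 1 \bmod 4$. The elliptic curve $E\colon y^2 = x^3+x$ is ordinary, and $\mu_4$ acts faithfully on $L(E) \cong \Z_p$. Hence
\[
H^*(B(E \rtimes \mu_4),\F_p) = \F_p[t]^{\mu_4} = \F_p[t^4], \qquad |t| = 2,
\]
and $E \rtimes \mu_4$ models the Sullivan sphere $S^7$. Similarly, for $p \equiv 1 \bmod 3$, the curve $y^2 = x^3+1$ with its actions of $\mu_3$ and $\mu_6$ gives $S^5$ and $S^{11}$. For general $d \mid p-1$, Theorem \ref{thm:torus} provides an abelian variety $A$ of $p$-rank one such that $A \rtimes \mu_d$ models $S^{2d-1}$.
\end{ex}

\end{document}
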